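\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsthm,amsmath,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\def\L{\mathcal{L}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\spinc}{\mathrm{Spin}^c}
\newcommand{\lk}{\ell k}
\newcommand{\tw}{\mathrm{tw}}

\title{Milnor invariants, topological concordance and Heegaard Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

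\begin{abstract}
We prove that the stable equivalence class of the knot Floer complex, and the $H$-function of a link, are independent of topological concordance. Given two links with equal linking numbers, we construct a third link with the $H$-function of the first and the topological concordance class and Alexander polynomial of the second. Hence linking numbers are the only Milnor invariants that restrict the $H$-function. For knots, every topological concordance class meets every stable equivalence class, and every knot is stably equivalent to a knot with trivial Alexander polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Milnor's invariants \cite{Milnor} measure how deep the longitudes of a link lie in the lower central series of the link group. They begin with the linking numbers and the triple linking numbers $\mu_{ijk}$, and they depend only on the topological concordance class of the link \cite{Stallings,Casson}. Link Floer homology, on the other hand, produces invariants of smooth concordance. The basic one is the $H$-function \cite{GN,BoG}, which records the $d$-invariants of large surgeries. Ozsv\'ath, Stipsicz and Szab\'o asked whether Milnor's invariants constrain link Floer homology \cite[Problem 17.2.7]{Grid}.

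Gorsky, Lidman, Liu and Moore \cite{GLLM} found constraints of two kinds. The first comes from the Euler characteristic: the link Floer complex determines the Alexander polynomial, and hence $|\mu_{123}|$ for an algebraically split link. The second is smooth in nature. If such a link $\L$ has three components, odd $\mu_{123}$, and two-component sublinks which are L--space links, then $H_\L(\bm 0)>0$ and $d(S^3_{1,1,1}(\L))\le -2$. They also gave an example showing that some hypothesis on the sublinks is needed for this conclusion. This leaves the general question open.

\begin{problem}\label{prob:main}
Which Milnor invariants of a link restrict the $H$-functions of the link and its mirror? Does any other topological concordance invariant restrict them?
\end{problem}

The linking numbers do, since they can be read from the asymptotics of the $H$-function. We prove that nothing else does. Write $\overline\L$ for the mirror of $\L$.

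\begin{theorem}\label{thm:links}
Let $\L_0$ and $\L_1$ be $n$-component links in $S^3$ with the same pairwise linking numbers. Then there is a link $\L$ in $S^3$ such that
\begin{enumerate}
\item $H_\L=H_{\L_0}$ and $H_{\overline\L}=H_{\overline{\L}_0}$;
\item $\L$ is topologically concordant to $\L_1$ and has the same multivariable Alexander polynomial.
\end{enumerate}
\end{theorem}

Taking either $\L_0$ or $\L_1$ to be the unlink gives the following.

\begin{corollary}\label{cor:milnor}
Let $\L'$ be an algebraically split link.
\begin{enumerate}
\item There is a link with the same Milnor invariants as $\L'$, of all lengths, such that both it and its mirror have the $H$-function of the unlink.
\item There is a topologically slice link with the same $H$-function as $\L'$.
\end{enumerate}
\end{corollary}

There is a parallel statement for small surgeries.

\begin{theorem}\label{thm:surgery}
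Let $\L_1$ be an algebraically split link with $n$ components, and let $m>0$. Then $\L_1$ is topologically concordant to a link $\L$ such that
\[
d\big(S^3_{1/m_1,\ldots,1/m_n}(\L)\big)=0\qquad\text{whenever } |m_1|,\ldots,|m_n|\le m.
\]
\end{theorem}

Thus the inequality of \cite{GLLM} can fail for a link and its mirror at the same time, in every topological concordance class, even when all sublinks have the $H$-functions of unlinks. Example~\ref{ex:borromean} gives an explicit link of this kind which is topologically concordant to the Borromean rings.

For knots we can control the whole complex. Two knots are \emph{stably equivalent} if their complexes $CFK^\infty$ become filtered homotopy equivalent after adding acyclic summands \cite{HomSurvey}. Smoothly concordant knots are stably equivalent, and the stable equivalence class determines $\tau$, $\varepsilon$, $\nu^+$, $V_s$, $\Upsilon$ and the homomorphisms $\varphi_j$ of \cite{DHST}.

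\begin{theorem}\label{thm:knots}
For any two knots $K_0$ and $K_1$ in $S^3$, there is a knot $K$ which is stably equivalent to $K_0$, is topologically concordant to $K_1$, and has the same Alexander polynomial as $K_1$.
\end{theorem}

Let $\mathcal C$ and $\mathcal C^{\mathrm{top}}$ be the smooth and topological concordance groups, and let $\mathcal C^{\mathrm{st}}$ be the group of knots modulo stable equivalence.

\begin{corollary}\label{cor:knots}
Every knot is stably equivalent to a knot with trivial Alexander polynomial. Moreover, the natural homomorphism $\mathcal C\to\mathcal C^{\mathrm{st}}\times\mathcal C^{\mathrm{top}}$ is surjective.
\end{corollary}

Earlier results in this direction treat particular families. The positive untwisted Whitehead double $D$ of the right-handed trefoil is stably equivalent to the trefoil \cite{HKL}. Cables of $D$ were then used to find infinite-rank summands of the groups generated by topologically slice knots \cite{HomSummand,OSS,DHST} and by knots with trivial Alexander polynomial \cite{KP}. Corollary~\ref{cor:knots} shows that every value which an invariant of stable equivalence takes on some knot is also taken on a knot with trivial Alexander polynomial.

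The link $\L$ in Theorem~\ref{thm:links} is obtained from $\L_1$ by tying copies of $D$ and of its mirror into bands. This operation is familiar. The closest precedent is the theorem of Borodzik and Feller \cite{BF} that every link is topologically concordant to a strongly quasipositive one, which makes the Floer invariants as large as possible. Our task is to hit a prescribed value exactly. The new ingredient is Proposition~\ref{prop:dominate}: in any homology sphere, tying $D$ along a genus one curve lowers the $d$-invariant at least as much as $+1$-surgery on that curve. This lets us compare knotted bands with highly twisted bands. We tie knots of opposite signs into the two bands of each handle. One band then yields an upper bound for the $d$-invariant, and the other an equal lower bound. The models for this behavior are the computations of $\tau$ for twisted doubles by Hedden \cite{Hedden} and Levine \cite{Levine}.

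\begin{remark}
Our theorems concern concordance invariants only. The remaining part of the link Floer complex does see some Milnor invariants, through its Euler characteristic \cite{GLLM}. We also make no claim about involutive Floer homology or about the $d$-invariants of branched covers.
\end{remark}

\subsection*{Organization}
Section~\ref{sec:background} collects the results that we use. In Section~\ref{sec:splice} we compare splicing with surgery. Section~\ref{sec:bands} contains the main construction. In Section~\ref{sec:proofs} we prove Theorems~\ref{thm:links}, \ref{thm:surgery} and \ref{thm:knots}.

\section{Background}\label{sec:background}

Links are ordered and oriented. Four-manifolds are smooth, compact and oriented. Concordances are smooth unless they are called topological, in which case they are locally flat. A link is \emph{slice} if its components bound disjoint smooth disks in $B^4$, and \emph{algebraically split} if its pairwise linking numbers vanish. Floer homology has coefficients in $\Z_2$. If $\L$ is algebraically split and $\bm m\in\Z^n$, then $S^3_{1/\bm m}(\L)$ denotes the integer homology sphere $S^3_{1/m_1,\ldots,1/m_n}(\L)$, where $1/0=\infty$. We write $\bm 1=(1,\ldots,1)$.

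\subsection{$d$-invariants}
The $d$-invariant of a $\spinc$ rational homology sphere is additive under connected sum and changes sign under orientation reversal \cite{OS03}. We use two more facts from \cite[Section 9]{OS03}. If $(W,\mft)$ is a positive definite cobordism with $b_1(W)=0$ from one rational homology sphere $Y$ to another $Y'$, then
\begin{equation}\label{eq:definite}
d(Y',\mft|_{Y'})\le d(Y,\mft|_Y)+\frac{c_1(\mft)^2-b_2(W)}{4}.
\end{equation}
If an integer homology sphere $Y$ bounds a negative definite four-manifold, then
\begin{equation}\label{eq:filling}
d(Y)\ge 0.
\end{equation}

We also need the twisted correction term $\underline d$ of Behrens and Golla, which is defined for any closed oriented three-manifold with a torsion $\spinc$ structure. Following them, put $\delta(Y,\mfs)=4\underline d(Y,\mfs)+2b_1(Y)$.

\begin{theorem}[{\cite[Section 3, Theorem 4.1 and Section 6]{BeG}}]\label{thm:twisted}
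\
\begin{enumerate}
\item $\delta$ is additive under connected sum, and $\delta=4d$ for rational homology spheres.
\item Let $(W,\mft)$ be a negative semidefinite cobordism from a rational homology sphere $Y$ to a three-manifold $Y'$ on which $\mft$ is torsion. Then
\[
c_1(\mft)^2+b_2^-(W)\le\delta(Y',\mft|_{Y'})-\delta(Y,\mft|_Y).
\]
\item If $F$ is a closed surface of genus two, then $\delta(F\times S^1)=8$ in the torsion $\spinc$ structure.
\end{enumerate}
\end{theorem}

\subsection{The $H$-function}
Let $X$ be a positive definite four-manifold whose boundary is a rational homology sphere, and let $\mft$ be a $\spinc$ structure on $X$. Put
\[
\rho(X,\mft)=\frac{c_1(\mft)^2-b_2(X)}{4}-d(\partial X,\mft|_{\partial X}).
\]
This quantity is additive under boundary connected sum.

The $H$-function of $\L=L_1\cup\cdots\cup L_n$ is defined on vectors $\bm s$ with $s_j\in\Z+\frac12\lk(L_j,\L\setminus L_j)$. Let $\Lambda$ be an integral framing of $\L$, viewed as a linking matrix. Let $X_\Lambda(\L)$ be the trace of the surgery, and let $x_j\in H_2(X_\Lambda(\L))$ be the class of the $j$th handle. Define $\mft_{\bm s}$ by
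\[
\langle c_1(\mft_{\bm s}),x_j\rangle=2s_j-\sum_k\Lambda_{jk}.
\]
The large surgery theorem \cite{MO}, in the form of \cite[Theorem 4.10]{BoG}, says that for fixed $\bm s$ and sufficiently large diagonal entries of $\Lambda$,
\begin{equation}\label{eq:large}
\rho(X_\Lambda(\L),\mft_{\bm s})=2H_\L(\bm s).
\end{equation}
The reader may take this as the definition of $H_\L$. It is a concordance invariant \cite{BoG}.

For a knot $K$ we have $H_K(s)=V_s(K)$ and $d(S^3_1(K))=-2V_0(K)$ \cite{NiWu}. Let $-K$ be the reversed mirror of $K$. By \cite{HomSurvey} (see also \cite{KP}), knots $K$ and $K_0$ are stably equivalent if and only if $V_0(K\#-K_0)=V_0(K_0\#-K)=0$. Equivalently,
\begin{equation}\label{eq:stable}
d\big(S^3_{1}(K\#-K_0)\big)=d\big(S^3_{-1}(K\#-K_0)\big)=0.
\end{equation}

\subsection{Splicing}
Let $\eta$ be a knot in an integer homology sphere $Y$, and let $J$ be a knot in $S^3$. The \emph{splice} $Y(\eta,J)$ is the integer homology sphere obtained by gluing the two exteriors so that $\mu_\eta=\lambda_J$ and $\lambda_\eta=\mu_J$. If $\eta\subset S^3$ bounds a disk, then the splice is again $S^3$, and the strands of any link passing through the disk become tied into the knot $J$. The next lemma is standard.

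\begin{lemma}\label{lem:tie}
Let $\eta\subset S^3\setminus\L$ be an unknot having linking number zero with each component of $\L$. Let $\L'$ be the image of $\L$ in $S^3(\eta,J)=S^3$. Then $\L$ and $\L'$ have the same multivariable Alexander polynomial. If $J$ is topologically slice, they are topologically concordant.
\end{lemma}

\begin{proof}
The exterior of $\L'$ comes from that of $\L$ by replacing a solid torus with the exterior of $J$. Both pieces lift trivially to the universal abelian covers, and the usual degree one map between them is a homology isomorphism. So the Alexander modules are isomorphic. The link $\L'$ is the untwisted satellite with companion $J$ and pattern $\L\subset S^3\setminus\nu(\eta)$. A topological concordance from $J$ to the unknot has a product neighborhood \cite[Section 9.3]{FQ}, and this neighborhood contains a concordance from $\L'$ to $\L$.
\end{proof}

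Throughout, $D$ is the positive untwisted Whitehead double of the right-handed trefoil. It has genus one and trivial Alexander polynomial, so it is topologically slice \cite{FQ}. It is stably equivalent to the right-handed trefoil \cite{HKL}, so
\begin{equation}\label{eq:D}
d(S^3_1(D))=-2.
\end{equation}

\section{Splicing along genus one knots}\label{sec:splice}

We begin with a genus bound. For knots in $S^3$ it is due to Rasmussen \cite{Ras}. We need it in an arbitrary homology sphere, where it follows from Theorem~\ref{thm:twisted}.

\begin{proposition}\label{prop:genus}
Let $\sigma$ be a knot of genus at most two in an integer homology sphere $Z$. Then $d(Z_{1}(\sigma))\ge d(Z)-2$.
\end{proposition}

\begin{proof}
Attach two-handles to $Z\times I$ along $\sigma$ with framing $0$ and along a meridian of $\sigma$ with framing $-1$. This gives a cobordism $W$ from $Z$ to $Z_1(\sigma)$ with intersection form $\left(\begin{smallmatrix}0&1\\1&-1\end{smallmatrix}\right)$. The first basis vector is represented by a closed surface $F$ of genus two with trivial normal bundle, namely a capped-off Seifert surface, stabilized if necessary. Since $(0,1)$ is a characteristic covector, there is a $\spinc$ structure $\mft$ on $W$ with $\langle c_1(\mft),[F]\rangle=0$.

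Remove from $W$ a neighborhood of $F$ and a neighborhood of an arc joining it to $Z_1(\sigma)$. The result is a cobordism $W'$ from $Z$ to $Z_1(\sigma)\#(F\times S^1)$. The restriction of $\mft$ to $F\times S^1$ is torsion, because $c_1(\mft)$ vanishes on $F\times D^2$. A class in $H_2(W')$ maps to a class in $H_2(W)$ orthogonal to $[F]$, and such a class is a multiple of $[F]$. Hence the intersection form of $W'$ is zero, so $b_2^-(W')=0$ and $c_1(\mft|_{W'})^2=0$. Theorem~\ref{thm:twisted} now gives
\[
0\le 4d(Z_1(\sigma))+8-4d(Z).\qedhere
\]
\end{proof}

The bound is the same in genus one and genus two, and $D$ attains it in genus one. This leaves room for one more genus one surface, which is what the next proof uses. The relation between splices and connected sums in that proof is well known; see \cite{KLT} for other applications of it to $d$-invariants.

\begin{proposition}\label{prop:dominate}
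Let $\eta$ be a knot of genus at most one in an integer homology sphere $Y$. Then
\[
d(Y(\eta,D))\le d(Y_{1}(\eta))\qquad\text{and}\qquad d(Y(\eta,\overline D))\ge d(Y_{-1}(\eta)).
\]
\end{proposition}

\begin{proof}
Let $Z=Y(\eta,D)$, and let $T\subset Z$ be the splicing torus. Let $\sigma\subset T$ be a simple closed curve in the class
\[
\mu_\eta+\lambda_\eta=\lambda_D+\mu_D=\lambda_\eta+\lambda_D.
\]
The curves $\lambda_\eta$ and $\lambda_D$ meet once. They bound surfaces of genus at most one on opposite sides of $T$. Joining these surfaces by a half-twisted band at the intersection point gives a Seifert surface for $\sigma$ of genus at most two.

Push $\sigma$ off $T$ into the exterior of $\eta$. The push-off is homologous there to $\mu_\eta$, so it meets this Seifert surface algebraically $+1$ times. Thus the framing that $T$ induces on $\sigma$ is $+1$.

After surgery on $\sigma$ with this framing, the annulus $T\setminus\nu(\sigma)$ and two meridian disks of the surgery torus form a sphere. This sphere splits the surgered manifold into the fillings of the two exteriors along $\sigma$. Therefore
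\[
Z_1(\sigma)\cong Y_1(\eta)\# S^3_1(D).
\]
By Proposition~\ref{prop:genus} and \eqref{eq:D},
\[
d(Z)-2\le d(Z_1(\sigma))=d(Y_1(\eta))-2.
\]
This is the first inequality. The second follows by applying the first to $\eta\subset -Y$.
\end{proof}

\section{Tying knots into bands}\label{sec:bands}

\subsection{Definite fillings of large surgeries}
The following lemma is a version of the blow-up construction of Owens and Strle \cite{OwS}.

\begin{lemma}\label{lem:filling}
Let $\R$ be a slice link, let $Y_0=S^3_{1/\bm m}(\R)$, and let $A$ be a link in $Y_0$. Then every surgery on $A$ with sufficiently large positive integral framings is a rational homology sphere which bounds a negative definite four-manifold.
\end{lemma}

\begin{proof}
First we recall why $Y_0$ bounds a contractible manifold $V$. Replacing components by parallel copies, we can write $Y_0$ as surgery on a slice link with all coefficients $\pm1$. Remove neighborhoods of the slice disks from $B^4$, and attach two-handles along the meridians with framings $\mp1$. The boundary of the resulting manifold $V$ is $Y_0$. The meridians normally generate the fundamental group of the disk exterior, so $V$ is simply connected. It has Euler characteristic one, so it is contractible.

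The components of $A$ therefore bound generically immersed disks in $V$. If we ignore the orientations of the two sheets, each double point is modeled on $\{zw=0\}\subset\mathbb C^2$. Blow up all the double points. We obtain disjoint embedded disks in a connected sum of $V$ with copies of $\overline{\mathbb{CP}}{}^2$. Each disk induces a framing on its boundary, and blowing up one more point of the disk increases this framing by one. In this way we realize all sufficiently large framings.

The exterior of the disks has boundary the corresponding surgery on $A$. It lies in a negative definite manifold, so it is negative semidefinite. For large framings the linking matrix is positive definite, so the boundary is a rational homology sphere and the exterior is negative definite.
\end{proof}

\subsection{The construction}

\begin{definition}\label{def:handles}
A \emph{system of handles} for a link $\R$ is a union $\Sigma=\Sigma_1\sqcup\cdots\sqcup\Sigma_g$ of disjoint once-punctured tori in $S^3$, such that each $\Sigma_i\cap\R$ is a single arc in $\partial\Sigma_i$. We write $\R_\Sigma$ for the link obtained from $\R$ by replacing each of these arcs with the rest of $\partial\Sigma_i$.
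\end{definition}

The links $\R$ and $\R_\Sigma$ have the same linking numbers. The surfaces $\Sigma_i$ may be knotted, and they may link $\R$ and each other arbitrarily.

View $\Sigma_i$ as a disk with two bands, with core curves $a_i$ and $b_i$ meeting once. Given $N\geq 1$, place $N$ small parallel circles around each band. We call these the \emph{$a$-circles} and the \emph{$b$-circles}, according to the band. They bound disjoint disks which miss $\R$, and each disk meets $\Sigma$ in a cocore of the band. Define
\[
\R_\Sigma[N]\subset S^3
\]
to be the link obtained from $\R_\Sigma$ by splicing with $\overline D$ along every $a$-circle and with $D$ along every $b$-circle. In other words, we tie $\#^N\overline D$ into the band of $a_i$ and $\#^N D$ into the band of $b_i$, without changing their twisting.

Each of the disks meets $\R_\Sigma$ in two points, which lie on the same component and have opposite signs. This has two consequences.
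\begin{enumerate}
\item[(i)] By Lemma~\ref{lem:tie}, $\R_\Sigma[N]$ is topologically concordant to $\R_\Sigma$ and has the same multivariable Alexander polynomial.
\item[(ii)] Each circle bounds a genus one surface disjoint from $\R_\Sigma$ and from all the other circles. To see this, add to its disk a thin tube running along an arc of $\R_\Sigma$.
\end{enumerate}

\begin{proposition}\label{prop:main}
Let $\R$ be a slice link with $n$ components, let $\Sigma$ be a system of handles for $\R$, and let $\bm m\in\Z^n$. Then for all sufficiently large $N$,
\[
d\big(S^3_{1/\bm m}(\R_\Sigma[N])\big)=0.
\]
\end{proposition}

\begin{proof}
Let $Y=S^3_{1/\bm m}(\R_\Sigma[N])$. We first prove that $d(Y)\ge0$ for large $N$.

{\bf Step 1: from knots to twists.} Let $\R^{\tw}$ be the link obtained from $\R_\Sigma$ by splicing with $D$ along every $b$-circle, as before, and performing $-1$-surgery on every $a$-circle. Let $Y^{\tw}=S^3_{1/\bm m}(\R^{\tw})$.

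The circles have linking number zero with every component of $\R_\Sigma$, so these operations preserve the surgery coefficients on the link. Hence we can pass from $Y$ to $Y^{\tw}$ by changing one $a$-circle at a time from a splice with $\overline D$ to a $-1$-surgery. Fix one such change, and consider the integer homology sphere in which the link and all the other circles have been operated on. By (ii), the chosen circle is a knot of genus at most one there, and its Seifert framing is the one given by its disk. By Proposition~\ref{prop:dominate}, the change does not increase $d$. Thus
\begin{equation}\label{eq:step1}
d(Y)\ge d(Y^{\tw}).
\end{equation}

{\bf Step 2: removing the handles.} The operations defining $\R^{\tw}$ take place in small balls which miss $\R$. They carry $\Sigma$ to a system of handles $\Sigma^{\tw}$ for $\R$, and $\R^{\tw}=\R_{\Sigma^{\tw}}$. Let $A=a_1\cup\cdots\cup a_g$, framed by the surface $\Sigma^{\tw}$. The link $A$ misses the balls around the $b$-circles. It meets the ball around each $a$-circle in a single trivial arc, and the $-1$-surgery adds one right-handed twist to the band. So the unframed link $\R\cup A$ does not depend on $N$, and the framing of each $a_i$ is its original framing plus $N$.

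Let $W$ be the cobordism obtained by attaching two-handles to $Y^{\tw}\times I$ along $A$, and let $Z$ be its outgoing boundary. The curve $\partial\Sigma_i^{\tw}$ is a band sum of two oppositely oriented push-offs of $a_i$ in $\Sigma^{\tw}_i$. Hence $\R^{\tw}$ is obtained from $\R$ by sliding twice over each $a_i$, once in each direction. These slides do not change the linking matrix, so they preserve the surgery coefficients.

It follows that $Z$ is also the result of surgery on the framed link $A$ in $Y_0=S^3_{1/\bm m}(\R)$. It also follows that $A$ has the same linking matrix in $Y^{\tw}$ as in $Y_0$. This matrix is the intersection form of $W$, and it equals $\Lambda_0+N\cdot I$ for a matrix $\Lambda_0$ independent of $N$.

{\bf Step 3: a definite filling.} Take $N$ large. Then $W$ is positive definite. The link $A\subset Y_0$ is independent of $N$, so by Lemma~\ref{lem:filling} the manifold $Z$ bounds a negative definite four-manifold $X$. Now $X\cup_Z(-W)$ is negative definite and has boundary $Y^{\tw}$. By \eqref{eq:filling} and \eqref{eq:step1},
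\[
d(Y)\ge d(Y^{\tw})\ge0.
\]

{\bf Step 4: the opposite inequality.} In the mirror of $\R_\Sigma[N]$, the bands of the $b_i$ carry $\#^N\overline D$ and the bands of the $a_i$ carry $\#^N D$. So this mirror is the result of our construction for the slice link $\overline\R$ and the system $\overline\Sigma$, with the roles of $a_i$ and $b_i$ exchanged. Steps 1--3, applied with $-\bm m$ in place of $\bm m$, show that $d(-Y)\ge0$ for large $N$. Hence $d(Y)=0$.
\end{proof}

\section{Independence results}\label{sec:proofs}

\subsection{Small surgeries}
The next lemma restates a classical result in the language of Definition~\ref{def:handles}.

\begin{lemma}\label{lem:delta}
If $\L_0$ and $\L_1$ have the same pairwise linking numbers, then there is a system of handles $\Sigma$ for $\L_0$ such that $(\L_0)_\Sigma$ is isotopic to $\L_1$.
\end{lemma}

\begin{proof}
By Matveev \cite{Matveev} and Murakami--Nakanishi \cite{MN}, the two links are related by a sequence of $\Delta$-moves. These moves can be performed simultaneously \cite{Habiro,TY}. That is, $\L_1$ is a band sum of $\L_0$ with copies $B_1,\ldots,B_g$ of the Borromean rings. Here the $B_i$ lie in disjoint balls missing $\L_0$, each component of each $B_i$ is joined to $\L_0$ by one band, and the bands are disjoint and meet the balls only in short standard ends.

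Perform the band sums with the second and third components of each $B_i$. These two components form an unlink in their ball, so the result is isotopic to $\L_0$. The first component of $B_i$ bounds a once-punctured torus in the ball which misses the other two components and their bands. Let $\Sigma_i$ be the union of this surface and the first band.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surgery}]
By Lemma~\ref{lem:delta} we can write $\L_1=\R_\Sigma$, where $\R$ is the unlink. Let $\L=\R_\Sigma[N]$, with $N$ so large that Proposition~\ref{prop:main} holds for each of the finitely many $\bm m$ in the statement. By (i), $\L$ is topologically concordant to $\L_1$.
\end{proof}

\subsection{Prescribing the Floer invariants}
To compare two links we use string links. Write $\widehat P$ for the closure of a string link $P$, and $PQ$ for the stacked product. The inverse $P^{-1}$ is the reflection of $P$ in a horizontal plane, with the strings reversed. The string links $PP^{-1}$ and $P^{-1}P$ are concordant to the trivial one. The closure of $P^{-1}$ is the reversed mirror of $\widehat P$, so if $\widehat P$ is algebraically split then
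\begin{equation}\label{eq:inverse}
S^3_{\bm 1}\big(\widehat{P^{-1}}\big)=-S^3_{-\bm 1}\big(\widehat P\,\big).
\end{equation}

\begin{lemma}\label{lem:stack}
Let $P$ and $Q$ be $n$-component string links. Suppose that $\widehat P$ is algebraically split and $d(S^3_{\bm 1}(\widehat P))=0$. Then $H_{\widehat{PQ}}(\bm s)\le H_{\widehat Q}(\bm s)$ for all $\bm s$.
\end{lemma}

\begin{proof}
Fix $\bm s$. Choose a positive definite framing $\Lambda$ of $\widehat Q$ so large that \eqref{eq:large} holds for both $(\widehat Q,\Lambda)$ and $(\widehat{PQ},\Lambda+I)$. Consider the positive definite manifold
\[
X=X_I(\widehat P)\,\natural\,X_\Lambda(\widehat Q),
\]
with the $\spinc$ structure $\mft$ that restricts to $\mft_{\bm 0}$ on the first summand and to $\mft_{\bm s}$ on the second. The class $c_1(\mft_{\bm 0})$ evaluates to $-1$ on each handle, so $\rho(X_I(\widehat P),\mft_{\bm 0})=-d(S^3_{\bm 1}(\widehat P))=0$. Hence $\rho(X,\mft)=2H_{\widehat Q}(\bm s)$.

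The link $\widehat{PQ}$ is a componentwise band sum of $\widehat P$ and $\widehat Q$. Slide the $j$th handle of $\widehat Q$ over the $j$th handle of $\widehat P$ along the corresponding band, for each $j$. This exhibits $X$ as $X'\cup W$, where $X'=X_{\Lambda+I}(\widehat{PQ})$ and $W$ is a positive definite cobordism made of the remaining two-handles. On the $j$th handle of $X'$, the class $c_1(\mft)$ evaluates to $2s_j-\sum_k\Lambda_{jk}-1$. So $\mft|_{X'}=\mft_{\bm s}$. Applying \eqref{eq:definite} to $W$ gives
\[
2H_{\widehat{PQ}}(\bm s)=\rho(X',\mft|_{X'})\le\rho(X,\mft)=2H_{\widehat Q}(\bm s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:links}]
By Lemma~\ref{lem:delta} we may assume that $\L_1=(\L_0)_\Sigma$. Put $\L=(\L_0)_\Sigma[N]$. Statement (2) holds for every $N$, by (i). We show that (1) holds for large $N$.

Choose a short arc in each component of $\L_0$, away from $\Sigma$, and connect these arcs by paths in the complement of $\L_0\cup\Sigma$. A thin neighborhood of the resulting tree is a ball which misses $\Sigma$ and the small disks used in the construction. Removing this ball presents $\L_0$ and $\L$ as the closures of string links $S_0$ and $S$, where $S$ is obtained from $S_0$ by adding the handles and tying in the knots.

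The link $\R=\widehat{S_0S_0^{-1}}$ is slice. The surface $\Sigma$, placed in the first factor, is a system of handles for $\R$. If $P=SS_0^{-1}$, then $\widehat P=\R_\Sigma[N]$. By Proposition~\ref{prop:main}, for large $N$,
\begin{equation}\label{eq:P}
d\big(S^3_{\bm 1}(\widehat P)\big)=d\big(S^3_{-\bm 1}(\widehat P)\big)=0.
\end{equation}

The string link $PS_0$ is concordant to $S$, so Lemma~\ref{lem:stack} gives $H_\L\le H_{\L_0}$. By \eqref{eq:inverse} and \eqref{eq:P}, the lemma also applies to $P^{-1}$. Since $P^{-1}S$ is concordant to $S_0$, we get $H_{\L_0}\le H_\L$. Condition \eqref{eq:P} is preserved by mirroring, so the same argument applied to the mirrors of $S$ and $S_0$ gives $H_{\overline\L}=H_{\overline{\L}_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knots}]
Run the preceding proof with $n=1$, $\L_0=K_0$ and $\L_1=K_1$, and let $K=\L$. Then $\widehat P=K\#-K_0$, so \eqref{eq:P} is exactly the criterion \eqref{eq:stable} for $K$ and $K_0$ to be stably equivalent.
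\end{proof}

Corollary~\ref{cor:knots} follows at once; for its first statement, take $K_1$ to be the unknot. Corollary~\ref{cor:milnor} follows from Theorem~\ref{thm:links}, since topologically concordant links have the same Milnor invariants.

\subsection{Example: the Borromean rings}

\begin{example}\label{ex:borromean}
Let $\R=R_1\cup R_2\cup R_3$ be the unlink. Let $\Sigma$ be a single standard handle attached to $R_1$, whose cores $a$ and $b$ are zero-framed meridians of $R_2$ and $R_3$. Then $\R_\Sigma$ is the Borromean rings.

In the proof of Proposition~\ref{prop:main} we have $Y_0=S^3$, and $A=a$ is an unknot in $Y_0$ with framing $N-m_2$. Positive integral surgeries on the unknot bound negative definite manifolds, so Steps 1--3 apply as soon as $N>m_2$. Similarly, Step 4 applies as soon as $N>-m_3$.

Hence $\L=\R_\Sigma[2]$ satisfies $d(S^3_{1/\bm m}(\L))=0$ for all $\bm m\in\{-1,0,1\}^3$. The case $n=3$ of the proof of Theorem~\ref{thm:links}, with $S_0$ trivial, shows that $\L$ and $\overline\L$ have the $H$-function of the unlink. Yet $\L$ is topologically concordant to the Borromean rings, and $\mu_{123}(\L)=\pm1$.
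\end{example}

Our construction needs larger $N$ as $\bm m$ grows, and it does not keep Brunnian links Brunnian. We do not know whether either limitation is necessary beyond the case covered by \cite{GLLM}.

\begin{problem}
If $\mu_{123}(\L)\neq0$, must $d(S^3_{1/\bm m}(\L))$ be nonzero for some $\bm m$? Is there a homotopically essential Brunnian link with at least four components such that both it and its mirror have the $H$-function of the unlink?
\end{problem}

\end{document}
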